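\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\un}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Var}{Var}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Claim}{Claim}
\newtheorem{Definition}{Definition}
\newtheorem{Notation}{Notation}
\newtheorem{Question}{Question}

\title{On the Maximum Degree of Induced Subgraphs\\ of Tensor Powers of General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang asked how large a degree is forced in a highly symmetric graph by choosing one vertex more than the independence number. Popova recently showed that in tensor powers of a complete graph the answer is a constant fraction of the full degree.

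We answer Huang's question, up to a constant factor, for the tensor powers of every vertex-transitive graph $G$: the forced degree in $G^{\otimes n}$ is $\Theta(r^n)$ for an explicit integer $r$, which may be smaller than the degree of $G$. We also characterize the connected regular graphs whose powers have a jump to a constant fraction of the degree. For all other connected regular graphs, the forced fraction is bounded above and below by powers of the excess density. Finally, for every connected graph, regular or not, whose independence ratio is below $1/2$ and is preserved by squaring, we express the exponential growth rate of the forced degree as an entropy optimization problem, for every exponential order of the number of extra vertices below that of the whole graph.
\end{abstract}

\tableofcontents

\section{Introduction}

The sensitivity conjecture was settled by the following result of Huang~\cite{Huang}.

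\begin{Theorem}\cite{Huang}
A set containing more than half of the vertices of the $n$-dimensional hypercube induces a subgraph of maximum degree at least $\sqrt n$.
\end{Theorem}

At the end of his paper, Huang asked what happens just above the independence number in other highly symmetric graphs. Answers are known for a number of families, including several classes of Cayley graphs (see~\cite{GK}), Kneser graphs in a wide range~\cite{CEFL}, and certain Cartesian products of bipartite graphs~\cite{HWX}. Larger subsets of the hypercube are studied in~\cite{LLMY}.

\begin{Notation}
Let $\Delta_G(m)$ be the least maximum degree of an $m$-vertex induced subgraph of $G$, and put $\sigma(G):=\Delta_G(\alpha(G)+1)$. We write $\Gamma(U)$ for the set of vertices with a neighbor in $U$, and we identify a vertex set with the subgraph it induces. All products are tensor products, in which two tuples are adjacent when they are adjacent in every coordinate. We abbreviate $G^{\otimes n}$ to $G^n$.
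\end{Notation}

The work closest to ours is that of Popova~\cite{Popova}, who found a jump in tensor powers of cliques.

\begin{Theorem}\cite{Popova}\label{thm:popova}
For every $k\geq3$ there is $c>0$ such that $\sigma(K_k^n)\geq c(k-1)^n$.
\end{Theorem}

Her proof uses the tightness of Hoffman's eigenvalue bound and the Fourier-analytic stability lemma of Alon, Dinur, Friedgut and Sudakov~\cite{ADFS}. This approach is unavailable for general graphs, since Hoffman's bound is not tight even for the pentagon. We consider the general problem.

\begin{Question}
For a fixed graph $G$, how does $\Delta_{G^n}(\alpha(G^n)+x)$ grow with $n$ and $x$? For which $G$ is there a jump at $x=1$?
\end{Question}

The answer is governed by the independent sets of $G$ that expand least.

\begin{Definition}
Let $t=t(G)$ be the minimum of $|\Gamma(I)|/|I|$ over nonempty independent sets $I$, and let $\rho:=1/(1+t)$. An independent set $I$, possibly empty, is \emph{tight} if $|\Gamma(I)|=t|I|$. The \emph{residue} of a tight set $I$ is $V(G)\setminus(I\cup\Gamma(I))$. The graph is \emph{primitive} if every nonempty tight set has empty residue.
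\end{Definition}

T\'oth~\cite{Toth}, building on an idea of Zhu~\cite{Zhu}, proved that if $\rho\leq1/2$, then the independence ratio of $G^n$ is at most $\rho$ and tends to $\rho$. For vertex-transitive graphs, primitivity was introduced by Zhang~\cite{Zhang} in order to describe the maximum independent sets of products.

\paragraph{Our results.} Throughout, $G$ is a connected graph on a set $V$ of $k\geq2$ vertices, and constants may depend on $G$. Our first theorem answers Huang's question for powers of vertex-transitive graphs.

\begin{Theorem}\label{thm:vt}
Let $G$ be vertex-transitive. A smallest nonempty residue of $G$ induces a regular graph. If $r$ is its degree, then for some $c>0$ and all $n$,
$$c\,r^n\leq\sigma(G^n)\leq r^n.$$
If $G$ is also edge-transitive, or if its automorphism group is primitive, then $r$ is the degree of $G$.
\end{Theorem}

Thus Theorem~\ref{thm:popova} extends, for instance, to all cycles and all connected Kneser graphs. It does not extend to all vertex-transitive graphs. The truncated tetrahedron is the cubic graph on the ordered pairs $ij$ of distinct elements of $\{1,2,3,4\}$, with $ij\sim ji$ and $ij\sim il$ for $l\neq j$. Here $t=2$, the set $\{12,23,31\}$ is tight, and its residue is a triangle. Its $n$th power therefore has degree $3^n$, while $\sigma=\Theta(2^n)$.

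Next we decide exactly which regular graphs have a jump.

\begin{Theorem}\label{thm:jump}
Let $G$ be $d$-regular.
\begin{enumerate}[a.]
\item If $G$ is primitive, then $\sigma(G^n)\geq c\,d^n$ for some $c>0$ and all $n$.
\item If $G$ is not primitive, then there are $c,K,\kappa,\kappa'>0$ such that
$$c\,\delta^{\kappa}d^n\leq\Delta_{G^n}(m)\leq K\delta^{\kappa'}d^n$$
for all $n$ and all integers $m=(\rho+\delta)k^n\leq k^n$ with $\delta>0$. In particular, $\sigma(G^n)/d^n$ tends to zero exponentially fast.
\end{enumerate}
\end{Theorem}

Without symmetry, the role of the degree is played by an entropy.

\begin{Definition}
Let $\nu$ be a probability distribution on the vertices of a graph $R$. Set
$$h_R(\nu):=\max\big\{\Ent(\by\mid\bx):\ \bx\text{ has law }\nu,\ \by\text{ is a neighbor of }\bx\text{ in }R,\ \Ent(\by)\geq\Ent(\bx)\big\},$$
where $\Ent$ is Shannon entropy with natural logarithms. Let $h(G,s)$ be the infimum of $h_R(\nu)$ over all residues $R$ of $G$ and all $\nu$ on $R$ with $\Ent(\nu)\geq s$.
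\end{Definition}

\begin{Theorem}\label{thm:rate}
Suppose that $\alpha(G^2)=k\,\alpha(G)$ and $\alpha(G)<k/2$. Then
$$\lim_{n\to\infty}\frac1n\log\sigma(G^n)=h(G,0).$$
Moreover, for every $0\leq\xi<\log k$,
$$\lim_{n\to\infty}\frac1n\log\Delta_{G^n}\big(\alpha(G^n)+\lceil e^{\xi n}\rceil\big)=\inf_{\ell\geq1}\frac{h(G^\ell,\xi\ell)}{\ell}.$$
\end{Theorem}

The hypotheses hold for every non-bipartite vertex-transitive graph, but they do not require regularity. The first formula involves only $G$, whereas the second involves its powers.

In place of an eigenvalue bound, our proofs use a version of the Zhu--T\'oth argument that tolerates a few edges. We combine it with the invariance principle, whose use for independent and nearly independent sets in products goes back to~\cite{DMR,DFR,FR}. Our constants come from a compactness argument and are not explicit.

\paragraph{Structure of the paper.} Section~\ref{sec:few} bounds the size of sets that span few edges. Section~\ref{sec:tight} shows that a set near this bound almost contains a tight set, and that the residue of a tight set splits into products. Theorems~\ref{thm:jump} and~\ref{thm:vt} are proved in Section~\ref{sec:regular}, and Theorem~\ref{thm:rate} in Section~\ref{sec:rate}. Section~\ref{sec:open} lists open questions.

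\section{Sets that span few edges}\label{sec:few}

\subsection{Boxes and their random walks}

In this section and the next we fix $k$ and $t>1$, and put $\rho=1/(1+t)$. A graph is \emph{expanding} if $|\Gamma(I)|\geq t|I|$ for all its independent sets $I$. Tight sets and residues refer to this fixed $t$. A connected component of a residue is a \emph{piece}.

If $I$ is tight and $J$ is an independent subset of its residue $R$, then $I\cup J$ is independent, with neighborhood $\Gamma(I)\sqcup(\Gamma(J)\cap R)$. Hence pieces of an expanding graph are expanding. Moreover, if $J$ is tight in a piece of $I$, then $I\cup J$ is tight. In particular, a piece of a piece is a piece.

A \emph{factor} is a connected expanding graph on at most $k$ vertices. A \emph{box} is a product of factors. The empty product is a single vertex with a loop, and is called trivial.

\begin{Claim}\label{cl:walk}
Every factor $C$ is non-bipartite, and there is a doubly stochastic matrix whose support is exactly the set of ordered edges of $C$.
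\end{Claim}

\begin{proof}
Let $\emptyset\neq U\subsetneq C$. Let $A$ be the set of isolated vertices of $U$, and let $B=U\setminus A$. The sets $\Gamma(A)$ and $B$ are disjoint subsets of $\Gamma(U)$, so
\begin{equation}\label{eq:AB}
|\Gamma(U)|\geq|\Gamma(A)|+|B|\geq t|A|+|B|.
\end{equation}
Connectivity excludes $\Gamma(U)=U$, and therefore $|\Gamma(U)|>|U|$. This rules out a bipartition. By Hall's theorem, it also shows that each ordered edge extends to a permutation sending every vertex to a neighbor. Average these permutations.
\end{proof}

Let $P_C$ be the doubly stochastic matrix of maximum entropy among those supported on the edges of $C$. It is unique, hence symmetric. It is positive on every edge, by Claim~\ref{cl:walk} and the infinite slope of $-p\log p$ at $0$. For regular $C$ it is the simple random walk.

Boxes are connected, being products of connected non-bipartite graphs. We equip a box with the uniform measure $\mu$ and with the product $P$ of the matrices $P_C$.

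\begin{Notation}
For subsets of a box, $e(X,Y):=\E[\un_X\,P\un_Y]$. We let $\Inf_i(U)$ be the proportion of lines in direction $i$ on which $\un_U$ is not constant.
\end{Notation}

We use three known facts, with constants that depend only on $k$ and $t$.
\begin{enumerate}[(F1)]
\item There is $\lambda<1$ that bounds the modulus of all eigenvalues of $P$ on functions of mean zero. Thus $e(Y,Y^c)\geq(1-\lambda)\mu(Y)\mu(Y^c)$.
\item (Hypercontractivity~\cite{AG}.) There is $p<2$ with $\|Pf\|_2\leq\|f\|_p$ for all $f$. Thus, for $\beta:=1/p-1/2>0$, we have $e(X,Y)\leq\mu(X)^{1/2}\mu(Y)^{1/2+\beta}$.
\item (\cite[Theorem 3.1]{DMR}, based on~\cite{MOO}.) For each $m>0$ there is $\tau>0$ such that, if $\mu(U)\geq m$ and $\Inf_i(U)<\tau$ for all $i$, then $e(U,U)\geq\tau$.
\end{enumerate}
The cited results concern powers of a single symmetric, irreducible, aperiodic chain. They apply here because there are finitely many factors, so adding dummy coordinates turns any box into a power of the product of all of them. Our influences are at least as large as those in~\cite{DMR}.

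\subsection{Restricting a pair}

\begin{Definition}
A \emph{pair} in a box is an ordered pair $(U,N)$ of disjoint subsets. Its \emph{surplus} is $\gamma:=t\mu(U)-\mu(N)$, and its \emph{error} is $\eps:=e(U,N^c)$. An ordered edge from $U$ to $N^c$ is \emph{bad}.
\end{Definition}

Note that $e(U,U)\leq\eps$. The pair $(F,F^c)$ has surplus $(1+t)(\mu(F)-\rho)$ and error $e(F,F)$.

Let $(U,N)$ be a pair in $C\times H$, where $C$ is a nontrivial expanding box and $H$ is a box. For $y\in H$, let $U_y,N_y\subseteq C$ be the fibers over $y$. Write $U_y=A_y\sqcup B_y$, where $A_y$ is the set of isolated vertices of $U_y$. For $v\in C$, define a pair in $H$ by
$$U^v:=\{y:v\in\Gamma(U_y)\setminus N_y\},\qquad N^v:=\{y:v\in N_y\setminus\Gamma(U_y)\},$$
and denote its surplus and error by $\gamma^v$ and $\eps^v$. Put $B^v:=\{y:v\in B_y\}\subseteq U^v$ and
$$s(y):=\frac{|\Gamma(U_y)|+(t-1)|\Gamma(U_y)\setminus N_y|-t|U_y|}{|C|}.$$
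When $\eps=0$, the next lemma is essentially T\'oth's argument~\cite{Toth}.

\begin{Lemma}\label{lem:restrict}
\begin{enumerate}[a.]
\item $\eps^v\leq K_C\,\eps$, where $K_C$ depends only on $C$.
\item $\E_v\gamma^v=\gamma+\E_ys(y)$, and $s(y)\geq0$ for all $y$.
\item If $s(y)=0$, then $A_y$ is tight, $\Gamma(U_y)\setminus N_y=B_y$ and $\Gamma(U_y)\cap N_y=\Gamma(A_y)$. If in addition $A_y=\emptyset$, then $U_y\in\{\emptyset,C\}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $y\in U^v$ be adjacent to $y'\notin N^v$. If $v\notin N_{y'}$, choose a neighbor $w\in U_y$ of $v$; the edge from $(w,y)$ to $(v,y')$ is bad. Otherwise $v$ has a neighbor $w\in U_{y'}$, and the edge from $(w,y')$ to $(v,y)$ is bad. Each bad edge arises at most twice. So we may take $K_C=2/q$, where $q$ is the least value of $e(\{w\},\{w'\})$ on an edge of $C$.

(b) Let $S=\{(v,y):v\in\Gamma(U_y)\}$. Then
$$\E_v\gamma^v=t\mu(S\setminus N)-\mu(N\setminus S)=(t-1)\mu(S\setminus N)+\mu(S)-\mu(N)=\gamma+\E_ys(y).$$
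The inequality $s(y)\geq0$ follows from~\eqref{eq:AB} and the inclusion $B_y\subseteq\Gamma(U_y)\setminus N_y$.

(c) Equality must hold in this inclusion and throughout~\eqref{eq:AB}. Thus $A_y$ is tight and $\Gamma(U_y)=\Gamma(A_y)\sqcup B_y$. If $A_y=\emptyset$, then $\Gamma(U_y)=U_y$, and we use the connectivity of $C$.
\end{proof}

\subsection{Surplus forces error}

Set $m_0:=(4t)^{-1/(2\beta)}$. By (F2), every pair satisfies
\begin{equation}\label{eq:small}
\mu(U)-\eps=e(N,U)\leq\mu(N)^{1/2}\mu(U)^{1/2+\beta}.
\end{equation}

\begin{Lemma}\label{lem:robust}
There are $K_0,\kappa\geq1$ such that $\gamma\leq K_0\,\eps^{1/\kappa}$ for every pair in every box.
\end{Lemma}

\begin{proof}
Let $\tau$ be given by (F3) for $m=m_0$, and put $c=\min(\tau,1/2)$. Give a pair the weight $w:=1+t+\mu(N)-\gamma\in[1,t+3]$, and let $z:=\gamma/(tw)$. We show by induction on the number of factors that $\eps\geq cz^\kappa$ whenever $\gamma>0$.

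Since $0<z\leq\mu(U)\leq1$, we may assume that $\eps<c\mu(U)$. As $\mu(N)<t\mu(U)$, inequality~\eqref{eq:small} gives $\mu(U)\geq m_0$. Also $e(U,U)<\tau$. By (F3), the box is nontrivial and some coordinate has influence at least $\tau$. Apply Lemma~\ref{lem:restrict} with $C$ equal to this factor. We obtain $\E_v\gamma^v\geq\gamma$ and
$$\E_vw^v=w-\E_y\Big[s(y)+\frac{|\Gamma(U_y)\cap N_y|}{|C|}\Big].$$
By part (c), the expression in brackets is positive whenever $U_y\notin\{\emptyset,C\}$, and it has only finitely many possible values. Hence $\E_vw^v\leq(1-\eta)w$ for a constant $\eta>0$. It follows that $z^v\geq z/(1-\eta)$ for some $v$. By part (a) and induction,
$$\eps\geq\frac{\eps^v}{K_C}\geq\frac{cz^\kappa}{K_C(1-\eta)^\kappa}.$$
It remains to choose $\kappa$ so that $K_C(1-\eta)^\kappa\leq1$ for all factors $C$.
\end{proof}

Applying the lemma to $(I,\Gamma(I))$ recovers T\'oth's theorem that all boxes are expanding. From now on we may therefore take $C$ in Lemma~\ref{lem:restrict} to be any nontrivial box.

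\section{Tight sets in products}\label{sec:tight}

\subsection{Finding a tight set on boundedly many coordinates}

A sequence of pairs $(U_j,N_j)$ in boxes $Q_j$ is \emph{critical} if its errors and surpluses tend to zero. We pass to subsequences freely and usually omit the index $j$. The \emph{mass} of the sequence is $\lim\mu(U)$. By~\eqref{eq:small}, a positive mass is at least $m_0$.

Suppose that a critical sequence lies in $C\times H_j$ with $C$ fixed. Then $\eps^v\to0$, so $\limsup\gamma^v\leq0$ by Lemma~\ref{lem:robust}. Lemma~\ref{lem:restrict}(b) now forces $\gamma^v\to0$ and $\E s\to0$. Since $s$ takes finitely many values, Lemma~\ref{lem:restrict}(c) gives
\begin{equation}\label{eq:crit}
s(y)=0\text{ outside a set of measure }o(1),\text{ and each }(B^v,N^v)\text{ is critical.}
\end{equation}

\begin{Lemma}\label{lem:core}
Consider a critical sequence of positive mass. Along a subsequence, and after reordering coordinates, we have $Q_j=C\times H_j$ and $\mu((T\times H_j)\setminus U_j)\to0$, for a fixed box $C$ and a fixed nonempty tight set $T\subseteq C$.
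\end{Lemma}

\begin{proof}
Say that a critical sequence $(U',N')$, defined along a subsequence, is \emph{below} $(U,N)$ if $\mu(U'\setminus U)\to0$. The positive masses of such sequences have an infimum $m\geq m_0$, which is attained by a diagonal argument. We may thus assume that our sequence has mass $m$, and that every critical sequence below it has mass $0$ or $m$.

\medskip
\textbf{Step 1: for any coordinates $i_j$, each limit point of $\Inf_{i_j}(U_j)$ is either $0$ or at least $m$.}

We may assume that the factor in coordinate $i_j$ is a fixed graph $C$. Order its vertices $v_1,v_2,\ldots$ so that each vertex after the first has an earlier neighbor. We claim that
$$(U'_l,N'_l):=\Big(\bigcap_{i\leq l}B^{v_i},\ \bigcap_{i\leq l}N^{v_i}\Big)$$
is critical for each $l$. For $l=1$ this is~\eqref{eq:crit}.

For adjacent $v,v'$, the definitions give $B^v\cap N^{v'}=\emptyset$. Hence the componentwise union of $(U'_l,N'_l)$ and $(B^{v_{l+1}},N^{v_{l+1}})$ is again a pair. This union and the intersection $(U'_{l+1},N'_{l+1})$ both have error $o(1)$, so both have surplus at most $o(1)$. Their surpluses add up to the sum of the two original surpluses, which is $o(1)$. Thus both are critical, and the claim follows.

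Now $J:=\bigcap_vB^v=\{y:U_y=C\}$. Multiplying the last pair by $C$ gives a critical sequence below ours, with first set $C\times J$. If its mass is $m$, then the influence tends to $0$, being at most $k\mu(U\setminus(C\times J))$. If its mass is $0$, then the influence is at least $\mu(U)-\mu(J)\to m$.

\medskip
\textbf{Step 2: boundedly many coordinates have influence at least $m/2$.}

Let $f=P\un_N$ and fix a small $\eta>0$. Put
$$Z=\{x\in N:f(x)\geq1-\eta\},\qquad Z'=\{x\notin U\cup N:f(x)\geq1-\eta\}.$$
Since $P\un_U\leq1-f$, the pair $(U,N\setminus Z)$ has error at most $\eps+\eta$. So does $(U\cup Z',N)$. Their surpluses are $\gamma+\mu(Z)$ and $\gamma+t\mu(Z')$, so Lemma~\ref{lem:robust} gives $\mu(Z\cup Z')\leq2K_0\eta^{1/\kappa}+o(1)$.

The function $g:=\max(0,1-(1-f)/\eta)$ takes values in $[0,1]$, vanishes outside $U\cup Z\cup Z'$, and satisfies $\E[(1-g)\un_U]\leq\eps/\eta$. Therefore
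$$\|g-\un_U\|_2^2\leq2K_0\eta^{1/\kappa}+o(1).$$
Let $\Var_i$ denote the average variance along lines in direction $i$. Its square root is a seminorm bounded by $\|\cdot\|_2$, and $\Var_i(\un_U)\geq\Inf_i(U)/k^2$. So, for small $\eta$ and large $j$, influence at least $m/2$ implies $\Var_i(g)\geq m/(8k^2)$. On the other hand, expanding in a product eigenbasis of $P$ gives
$$\sum_i\Var_i(g)\leq\eta^{-2}\sum_i\Var_i(f)\leq\eta^{-2}\max_{l\geq1}l\lambda^{2l}.$$
This bounds the number of such coordinates.

\medskip
\textbf{Step 3: conclusion.}

Along a subsequence, the coordinates of influence at least $m/2$ form a fixed box $C$. Write $Q=C\times H$. By Step~1, the largest influence of a coordinate of $H$ tends to zero. By (F3), $C$ is nontrivial.

Membership of $y$ in $B^v$ is determined by $U_y$, so $\Inf_i(B^v)\leq|C|\Inf_i(U)$ for coordinates $i$ of $H$. By~\eqref{eq:crit} and (F3), we get $\mu(B^v)\to0$, and then $\mu(N^v)\to0$. Thus, outside a set of $y$ of measure $o(1)$, the fiber $U_y$ is tight and $N_y=\Gamma(U_y)$.

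For a tight set $T\subseteq C$, let $Y_T=\{y:U_y=T,\ N_y=\Gamma(T)\}$. As $m>0$, we can choose $T\neq\emptyset$ with $\mu(Y_T)$ bounded away from zero. Suppose that $y\in Y_T$ and $y'\in Y_{T'}$ are adjacent, and that there is no bad edge in either direction between their fibers. Then $\Gamma(T)=\Gamma(T')$. Hence $T\cup T'$ is independent and has this same neighborhood, and expansion forces $T=T'$. It follows that $e(Y_T,Y_T^c)=O(\eps)+o(1)\to0$. By (F1), $\mu(Y_T)\to1$.
\end{proof}

We now turn this into information about degrees. The \emph{excess} of $F$ on a set $W$ is $|F\cap W|-\rho|W|$. The use of small-set expansion near an extremal configuration is familiar from stability results such as~\cite{Brakensiek}.

\begin{Lemma}\label{lem:local}
There is $K\geq1$ with the following property. Let $F$ be a subset of a box $Q$ with $|F|>\rho|Q|$ and $e(F,F)\leq1/K$. Then $Q$ has a nonempty tight set $I$ such that, if the excess $z$ of $F$ on $I\cup\Gamma(I)$ is positive, there are $X,Y\subseteq Q$ with
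$$|X|\geq z,\qquad|Y|\leq K|X|,\qquad e(X,Y)\leq\mu(X)/8,$$
and each vertex of $X$ has at most $K\Delta(Q[F])$ neighbors outside $Y$.
\end{Lemma}

\begin{proof}
Suppose that $F_j$ is a counterexample for $K=j$. By Lemma~\ref{lem:robust}, the sequence $(F_j,F_j^c)$ is critical, with mass $\rho$. Take $C$ and $T$ from Lemma~\ref{lem:core}, and let $I=T\times H$. Writing $F(v)=\{y:(v,y)\in F\}$, we have
$$z=\sum_{v\in\Gamma(T)}|F(v)|-\sum_{w\in T}|H\setminus F(w)|.$$
Assume $z>0$. Choose $v\in\Gamma(T)$ with $|F(v)|$ largest, and a neighbor $w\in T$ of $v$. Put $X=C\times F(v)$ and $Y=C\times(H\setminus F(w))$. Then $|X|\geq z$, $|Y|\leq|C||X|$ and $\mu(Y)\to0$. By (F2),
$$e(X,Y)\leq\sqrt{|C|}\,\mu(Y)^\beta\mu(X)=o(\mu(X)).$$
Each $y\in F(v)$ has at most $\Delta(Q[F])$ neighbors in $F(w)$. So the conclusion holds with $K=|C|$ for large $j$, a contradiction.
\end{proof}

\subsection{Pieces of a box are boxes}

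\begin{Lemma}\label{lem:pieces}
Every piece of a nontrivial box is a product of pieces of its factors.
\end{Lemma}

\begin{proof}
By induction, it suffices to show that a piece of $C\times H$, for nontrivial boxes $C$ and $H$, is the product of a piece of $C$ and a piece of $H$.

Let $U$ be tight with residue $R$, and let $N=\Gamma(U)$. This pair has zero error and zero surplus. By Lemmas~\ref{lem:restrict} and~\ref{lem:robust}, all $\eps^v$, $\gamma^v$ and $s(y)$ vanish. So $B^v=U^v$ is tight in $H$, and $N^v=\Gamma(B^v)$. The row $R(v):=\{y:(v,y)\in R\}$ lies in the residue of $B^v$. We claim that
\begin{equation}\label{eq:row}
\text{if }y\in R(v),\ y'\sim y\text{ and }y'\notin R(v),\text{ then }y'\in\Gamma(B^v).
\end{equation}
Suppose not. We also have $y'\notin B^v$, since $y\notin\Gamma(B^v)$. By Lemma~\ref{lem:restrict}(c), $v\in A_{y'}\cup\Gamma(A_{y'})$. If $v\in\Gamma(A_{y'})$, then $(v,y)\in N$, which is false. So $v\in A_{y'}$.

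Since $(v,y)\in R$, the vertex $v$ lies in the residue of the tight set $A_y$. Residues are expanding, so $v$ has a neighbor $w\notin\Gamma(A_y)$. The vertex $(w,y)$ is adjacent to $(v,y')\in U$, and thus lies in $N$. By Lemma~\ref{lem:restrict}(c), $y\in N^w=\Gamma(B^w)$. Hence $(w,y'')\in U$ for some $y''\sim y$. This vertex is adjacent to $(v,y)\in R$, a contradiction.

By~\eqref{eq:row}, the components of each row are pieces of $H$. By symmetry, the components of each column are pieces of $C$. Furthermore, if $(v,y)$ and $(v',y')$ are adjacent vertices of $R$, then $(v,y')\in R$, since otherwise~\eqref{eq:row} gives a vertex $(v,y'')\in U$ adjacent to $(v',y')$. Likewise $(v',y)\in R$.

Applying this corner property along paths, we see that for $v\sim v'$, a vertex common to $R(v)$ and $R(v')$ has the same component in both rows. The same holds for columns. Now take $(v,y)\in R$, and let $C_0$ and $H_0$ be its components in its column and its row. Then $H_0$ is a component of each row indexed by $C_0$, and $C_0$ is a component of each column indexed by $H_0$. By the corner property, no edge of $R$ leaves $C_0\times H_0$. This set is connected, so it is the piece containing $(v,y)$.
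\end{proof}

\section{Minimum possible maximum degree for regular graphs}\label{sec:regular}

Our examples start from a construction that goes back to~\cite{BNR}. If $I$ is tight in $G$ with residue $R$, let
\begin{equation}\label{eq:list}
L_\ell:=\bigcup_{i=1}^{\ell}R^{i-1}\times I\times V^{\ell-i}.
\end{equation}
This set is independent and has no neighbor in $R^\ell$. Since $|I|=\rho(k-|R|)$, its size is $\rho(k^\ell-|R|^\ell)$.

\subsection{Proof of Theorem~\ref{thm:jump}}

\paragraph{The bipartite case.} A connected regular graph has $t\geq1$, with equality exactly when it is bipartite. In that case its nonempty tight sets are its two sides, so it is primitive. Following~\cite{GK}, we use the expander mixing lemma.

Let $\lambda<1$ bound the modulus of the normalized eigenvalues of $G$ other than $\pm1$. The same $\lambda$ works for $G^n$. A set $F$ with $|F|>\alpha(G^n)=k^n/2$ has densities $p\geq q$ with $p+q>1$ on the two sides of some component of $G^n$. The fraction of the edges of this component that lie inside $F$ is at least
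$$pq-\lambda\sqrt{p(1-p)q(1-q)}\geq(1-\lambda)pq.$$
So some vertex of $F$ has degree at least $(1-\lambda)p\,d^n\geq(1-\lambda)d^n/2$.

From now on $t>1$. Then $G^n$ is a box, $\alpha(G^n)\leq\rho k^n$, and $e(F,F)\leq\Delta(G^n[F])/d^n$.

\paragraph{The jump for primitive graphs.} A nonempty tight set of $G$ has $\rho k$ vertices, so $\alpha(G^n)=\rho k^n$. Let $|F|>\rho k^n$, and take $K$ from Lemma~\ref{lem:local}. If $e(F,F)>1/K$, we are done. Otherwise, let $I$ be the tight set given by that lemma.

The only piece of $G$ is $G$ itself. By Lemma~\ref{lem:pieces}, the residue of $I$ is therefore empty, and so $z>0$. Since $e(X,Y)\leq\mu(X)/8$, some vertex of $X$ has at least $7d^n/8$ neighbors outside $Y$. Hence $\Delta(G^n[F])\geq7d^n/(8K)$.

\paragraph{Absence of a jump for the other graphs.} The lower bound is Lemma~\ref{lem:robust} applied to $(F,F^c)$.

For the upper bound, take a nonempty tight set with nonempty residue $R$. The average degree $\bar d$ of $R$ satisfies $0<\bar d<d$, because $R$ is expanding and $G$ is connected. Let $W$ be the set of vertices of degree at most $2\bar d^{\,\ell}$ in the graph $R^\ell$. By Markov's inequality, $|W|\geq|R|^\ell/2$. So $(L_\ell\cup W)\times V^{n-\ell}$ has density at least $\rho+(\frac12-\rho)k^{-\ell}$, and its maximum degree is at most
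$$2\bar d^{\,\ell}d^{n-\ell}=2k^{-\ell\kappa'}d^n,\qquad\text{where }\kappa':=\log_k(d/\bar d).$$
We may assume $\delta\leq\frac12-\rho$. Take the largest $\ell\leq n$ with $(\frac12-\rho)k^{-\ell}\geq\delta$. Then $k^{-\ell}=O(\delta)$. For $\ell<n$ this follows from maximality. For $\ell=n$ it holds because $\rho$ has denominator at most $k$, so that $\delta\geq k^{-n-1}$. This proves the upper bound. The last assertion follows by taking $m=\lfloor\rho k^n\rfloor+1$. \qed

\subsection{Proof of Theorem~\ref{thm:vt}}

For bipartite $G$ the only nonempty residue is $V$, and Theorem~\ref{thm:jump} applies. Assume $t>1$. We need a block structure that is essentially due to Zhang~\cite{Zhang}, and we include a proof.

Let $M$ be the image of a maximum independent set under a uniformly random automorphism. For any independent set $I$, adding to $I$ the vertices of $M$ outside $I\cup\Gamma(I)$ gives an independent set. Taking expectations, we get $|I|\leq\frac{\alpha(G)}k|I\cup\Gamma(I)|$, with equality for $I=M$. Hence $\rho=\alpha(G)/k$. This argument does not use connectivity.

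Let $I$ be tight with residue $R$. An independent subset of $R$ has at most $\alpha(G)-|I|=\rho|R|$ vertices, while $\E|M\cap R|=\rho|R|$. Therefore every maximum independent set meets $R$ in exactly $\rho|R|$ vertices.

Let $I'$ be another tight set, with residue $R'$. Then $I'\cup(M\cap R')$ is a maximum independent set, so $|I'\cap R|+|M\cap R\cap R'|=\rho|R|$. Taking expectations gives $|I'\cap R|=\rho|R\setminus R'|$. Thus the independent set $I\cup(I'\cap R)$ has $\rho(k-|R\cap R'|)$ vertices, and neither it nor its neighborhood meets $R\cap R'$. It must be tight, with residue $R\cap R'$. So residues are closed under intersection.

Let $B$ be a smallest nonempty residue. Its images under automorphisms are equal or disjoint, so they partition $V$ into blocks. Consequently $B$ induces a vertex-transitive graph, of degree $r$, say. Its independence ratio is $\rho$, so $t(B)=t$. A nonempty residue of a nonempty tight set of $B$ would be a smaller residue of $G$. Hence $B$ is primitive. It is also connected, since a maximum independent set of one of its components is tight.

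A set with more than $\alpha(G^n)=\rho k^n$ vertices has density greater than $\rho$ in some product of blocks. This product is a copy of $B^n$, so Theorem~\ref{thm:jump}(a) gives $\sigma(G^n)\geq cr^n$. Conversely, with $R=B$ in~\eqref{eq:list}, the set $L_n\cup B^n$ has more than $\rho k^n$ vertices and maximum degree $r^n$.

Finally, $B$ contains an edge. If the automorphism group is primitive, this forces $B=V$. If $G$ is edge-transitive, then every edge lies within a block, and connectivity gives $B=V$. \qed

\section{The growth rate for general graphs}\label{sec:rate}

Let $G$ be as in Theorem~\ref{thm:rate}, and let $M$ be a maximum independent set. If $I$ is independent and $R=V\setminus(I\cup\Gamma(I))$, then $(I\times V)\cup(R\times M)$ is independent in $G^2$. Hence $k|I|+|R||M|\leq k|M|$, with equality for $I=M$. It follows that $\rho=\alpha(G)/k$ and $t>1$. So $G$ is a factor, $t(G^\ell)=t$, and $\alpha(G^n)=\rho k^n$.

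We use the standard counting estimates of the method of types~\cite{CK}. Over a fixed alphabet there are polynomially many types of length $p$. The number of strings of type $\nu$ is $\exp(p\Ent(\nu)+O(\log p))$. For a string $x$, the number of strings $y$ with a prescribed feasible joint type is $\exp(p\Ent(\by\mid\bx)+O(\log p))$.

\subsection{Examples and the upper bound}

Fix $\ell$, a residue $R$ of $G^\ell$, and a distribution $\nu$ on $R$ with $\Ent(\nu)\geq\xi\ell$. Let $p\to\infty$. Let $X\subseteq R^p$ be a type class whose type tends to $\nu$. Let $Y$ be the union of the type classes in $R^p$ of size at most $|X|/(2k(p+1)^{|R|})$, so that $k|Y|\leq|X|/2$. Form $L_p$ as in~\eqref{eq:list} for the graph $G^\ell$, choose $v\notin M$, and set
$$F:=(L_p\times V)\ \cup\ \big((R^p\setminus Y)\times M\big)\ \cup\ (X\times\{v\})\ \subseteq\ G^{\ell p+1}.$$
The excess of $F$ on the whole graph is $|X|-|M||Y|\geq|X|/2$.

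Every edge in $F$ projects to an edge $xy$ with $x\in X$ and $y\in R^p\setminus Y$. The joint type of such an edge satisfies $\Ent(\by)\geq\Ent(\bx)-o(1)$. By compactness, $\Ent(\by\mid\bx)\leq h_R(\nu)+o(1)$. Also
$$\Ent(\bx\mid\by)=\Ent(\by\mid\bx)+\Ent(\bx)-\Ent(\by)\leq h_R(\nu)+o(1).$$
Summing over joint types, we find that all degrees in $F$ are at most $\exp(p\,h_R(\nu)+o(p))$.

Given $\theta>0$, write $n=\ell p+1+q$ with $q=\theta n+O(1)$, and take $F\times V^q$. This multiplies the excess by $k^q$ and the degrees by at most $k^q$. As $\xi<\log k$, the excess is at least $\lceil e^{\xi n}\rceil$ for large $n$. Letting $\theta\to0$ gives the upper bound $h_R(\nu)/\ell$ on the growth rate. This proves the upper bounds in both parts of Theorem~\ref{thm:rate}.

\subsection{The lower bound}

\begin{Lemma}\label{lem:types}
Let $K\geq1$ and $\theta>0$, and let $n$ be sufficiently large. Let $X\neq\emptyset$ and $Y$ be subsets of a box $Q$ with $n$ factors. Suppose that either
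$$\text{(i) }e(X,Y^c)\geq1/K,\qquad\text{or}\qquad\text{(ii) }|Y|\leq K|X|\text{ and }e(X,Y)\leq\mu(X)/8.$$
Then there is a product distribution $\nu$ on $Q$ with $\Ent(\nu)\geq\log|X|-\theta n$ such that some vertex of $X$ has at least $\exp(h_Q(\nu)-\theta n)$ neighbors outside $Y$.
\end{Lemma}

\begin{proof}
Suppose that the factor $C$ occurs $n_C$ times. The type of $x\in Q$ is the list of its empirical distributions $\nu_C$ on these sets of coordinates. Fix $\eta>0$ small in terms of $\theta$. Call $x$ \emph{balanced} if $\sum_Cn_C\|\nu_C-\mu_C\|_1\leq\eta n$, where $\mu_C$ is uniform on $C$.

\medskip
\textbf{Case 1: some balanced $x\in X$ has $P\un_{Y^c}(x)\geq1/(2K)$.}

This always holds under (i), since the unbalanced vertices have measure $o(1)$. Take $\nu=\mu$. In the definition of $h_Q(\mu)$, the vertex $\by$ must be uniform. By subadditivity of entropy and the choice of the matrices $P_C$, the maximum is attained by a step of $P$.

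Let $y$ be a $P$-step from $x$. Then $-\log P(x,y)$ is a sum of $n$ independent bounded variables. As $x$ is balanced, its mean is at least $h_Q(\mu)-\eta n\log k$. By Chebyshev's inequality, with probability $1-o(1)$ we have $P(x,y)\leq\exp(-h_Q(\mu)+\theta n/2)$. So $x$ has at least $\exp(h_Q(\mu)-\theta n/2)/(4K)$ neighbors outside $Y$.

\medskip
\textbf{Case 2: there is no such vertex.}

Then (ii) holds, and by Markov's inequality at least half of $X$ is unbalanced. Choose $X'\subseteq X$ of a single unbalanced type $(\nu_C)$, with $|X'|\geq|X|n^{-O(1)}$. Let $\nu$ be the product distribution with these marginals. Then $\Ent(\nu)\geq\log|X|-O(\log n)$.

Take an optimal $(\bx,\by)$ for $h_Q(\nu)$. For each $C$ with $n_C>0$, define a random edge $(\bx_C,\by_C)$ of $C$ as follows. With probability $1-\eta$, it is $(\bx_i,\by_i)$ for a uniformly random coordinate $i$ with factor $C$. With probability $\eta$, it is a step of $P_C$ started from $\nu_C$. Subadditivity and concavity of entropy give
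$$\sum_Cn_C\Ent(\by_C\mid\bx_C)\geq(1-\eta)h_Q(\nu)$$
and
$$\sum_Cn_C\big(\Ent(\by_C)-\Ent(\bx_C)\big)\geq\eta\sum_Cn_C\big(\Ent(\nu_CP_C)-\Ent(\nu_C)\big)\geq cn.$$
Here $c=c(\eta)>0$ exists by compactness, because the type is unbalanced and $P_C$ strictly increases the entropy of each nonuniform distribution. Indeed, equality would make the distribution constant on every neighborhood, and $C$ is connected and non-bipartite.

Round these edge distributions to joint types, keeping the first marginals. This changes the entropy sums by $o(n)$. Consider only edges $xy$ of this joint type. Each $x\in X'$ starts the same number $D$ of them, where $D\geq\exp((1-\eta)h_Q(\nu)-o(n))$. Each $y$ ends at most $De^{-cn+o(n)}$ of them. Since $|Y|\leq n^{O(1)}|X'|$, only an $o(1)$ fraction of these edges from $X'$ end in $Y$. So some $x\in X'$ has at least $D/2$ neighbors outside $Y$. As $h_Q(\nu)\leq n\log k$, this suffices.
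\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:rate}]
Let $F\subseteq G^n$ have excess at least $e^{\xi n}$ and maximum degree $\Delta$. Fix $\theta>0$, take $K$ from Lemma~\ref{lem:local}, and let $n$ be large.

We build a tree of boxes with root $G^n$, and assign a \emph{cell} to each node $Q$. If the excess of $F$ on $Q$ is not positive, or if $e(F\cap Q,F\cap Q)>1/K$ in the box $Q$, then $Q$ is a leaf and its cell is $Q$. Otherwise, take the tight set $I\subseteq Q$ from Lemma~\ref{lem:local}. The cell is then $I$ together with its neighborhood in $Q$, and the children of $Q$ are the pieces of $I$. By Lemma~\ref{lem:pieces}, every node is a product of $n$ pieces of $G$. Children are smaller than their parent, so the process ends. The cells partition $V^n$.

Group the nodes whose cells have positive excess according to their multiset of factors. There are $n^{O(1)}$ groups. So some group, with $b$ nodes, contains a node $Q$ whose cell has excess $z$ with $bz\geq e^{\xi n}n^{-O(1)}$.

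Apply Lemma~\ref{lem:types} to $Q$. If $e(F\cap Q,F\cap Q)>1/K$, use $X=F\cap Q$ and $Y=Q\setminus F$. Otherwise use the sets from Lemma~\ref{lem:local}. In either case we get a product distribution $\nu$ on $Q$ with
\begin{equation}\label{eq:nu}
\Ent(\nu)\geq\log z-\theta n,\qquad h_Q(\nu)\leq\log\Delta+2\theta n.
\end{equation}
Choosing an optimal random edge independently in each coordinate shows that $h_Q(\nu)\geq n\,h(G,0)$. This proves the first formula.

For the second, note that the $b$ nodes in the group have equal size, so none is an ancestor of another. The union of the tight sets chosen at their strict ancestors is tight in $G^n$, and its residue $R$ has all $b$ nodes as components. Identify each of them with $Q$, and let $\nu'$ be the uniform mixture of the $b$ copies of $\nu$. Then
$$\Ent(\nu')=\log b+\Ent(\nu)\geq(\xi-2\theta)n.$$
A random edge that is admissible for $h_R(\nu')$ stays within one copy. Its projection to $Q$ is admissible for $h_Q(\nu)$, and has at least the same conditional entropy. Hence $h_R(\nu')\leq h_Q(\nu)$.

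Finally, append $q=\lceil2\theta n/(\log k-\xi)\rceil$ independent uniform coordinates to $\nu'$. We obtain a distribution on the residue $R\times V^q$ of $G^{n+q}$, with entropy at least $\xi(n+q)$. An admissible edge for it projects to an admissible edge for $\nu'$, so the value of $h$ increases by at most $q\log k$. By~\eqref{eq:nu},
$$\inf_\ell\frac{h(G^\ell,\xi\ell)}{\ell}\leq\frac{\log\Delta+2\theta n+q\log k}{n}.$$
Letting $n\to\infty$ and then $\theta\to0$ completes the proof.
\end{proof}

\section{Open questions}\label{sec:open}

For $\xi>0$, the formula in Theorem~\ref{thm:rate} ranges over all powers of $G$. Lemma~\ref{lem:core} suggests that a finite description may exist.

\begin{Question}
Is the growth rate for $\xi>0$ the value of a finite-dimensional optimization problem? Can the two exponents in Theorem~\ref{thm:jump}(b) be brought arbitrarily close to each other when $n\to\infty$ first and $\delta\to0$ afterwards?
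\end{Question}

If $\alpha(G^2)>k\,\alpha(G)$, then $\alpha(G^n)$ can be smaller than $\rho k^n$, and our lower bounds say nothing about the sizes in between.

\begin{Question}
Does $\sigma(G^n)^{1/n}$ converge for every graph $G$ with an edge?
\end{Question}

The best constant in Theorem~\ref{thm:jump}(a) is unknown even for the triangle~\cite{Popova}.

\begin{Question}
Can this constant always be taken to be $k^{-O(1)}$?
\end{Question}

\end{document}
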